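# Isospectral domains for anti-Wick operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenvalues of a time–frequency localisation operator with Gaussian window determine the area and the capacity of the localisation domain, and those of its large dilates determine the perimeter. This article shows that the eigenvalues do not determine the domain, even locally. For every finite $k$, arbitrarily $C^k$-close to any smooth Jordan domain there is an infinite-dimensional real-analytic family of pairwise non-congruent domains whose operators have exactly the same eigenvalues. In particular there are such families of strictly convex domains. It follows that the shape of a region is determined neither by the law of the number of Ginibre points in it nor by its entanglement spectrum in the lowest Landau level.

## 1 Introduction

Let $\mathcal F_\varphi$ be the short-time Fourier transform with Gaussian window $\varphi$. The *anti-Wick operator*, or *time–frequency localisation operator*, of a bounded open set $\Omega$ in the phase plane is $\mathcal F_\varphi^*\chi_\Omega\mathcal F_\varphi$. Once the plane is identified with $\mathbb C$ (see §2.1), this is the operator $T[\Omega]$ on the Fock space whose quadratic form is
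$$\langle T[\Omega]f,f\rangle=\int_\Omega|f|^2\,d\mu,\qquad d\mu:=\pi^{-1}e^{-|z|^2}\,dA(z).$$
Its eigenvalues $\lambda_1(\Omega)\ge\lambda_2(\Omega)\ge\dots>0$ depend only on the congruence class of $\Omega$.

Much of the theory of these operators consists of reading the geometry of $\Omega$ from the eigenvalues. For instance, the two-term Szegő theorem of Oldfield (2014) recovers the area and the perimeter from the behaviour of $\operatorname{tr}f(T[r\Omega])$ as $r\to\infty$. Behind such results lies the question of Kac (1966): does the spectrum of $T[\Omega]$ determine $\Omega$?

The result proved here (see §2.2) is that it does not, and that the failure is widespread. Domains admitting an infinite-dimensional isospectral deformation are dense among smooth Jordan domains in every $C^k$ topology. No smallness, symmetry or closeness to a disc is assumed. Convexity does not help, and convex examples exist in every dimension (see §2.3).

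A boundary has one complex Fourier coefficient for each positive integer, whereas the spectrum has one real number, so a parameter count suggests such a result. The obstacle is that all the high eigenfunctions have nearly the same density on a smooth boundary. They therefore respond in nearly the same way to a deformation, and the derivative of the spectral map is compact. The $n$th Fourier coefficient becomes visible in $\lambda_n$ only at second order, underneath an asymptotic series in $n$ to which all the low coefficients contribute.

The proof (outlined in §3.1) separates these two contributions. In §3.2 we find a Banach space of sequences in which the spectrum depends analytically on a boundary of finite smoothness. In §3.3 we give the boundary one weak singular point. This turns the derivative of the spectral map into the real part of a Wiener–Hopf operator, whose symbol is a boundary value of a weighted Bergman kernel. The imaginary part is unconstrained, and it supplies the deformations. In §3.4 we show that the symbol has no zeros for a dense set of domains. Supporting facts are collected in §4.

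**Related results on localisation operators.** These operators go back to Berezin (1971) and Daubechies (1988). The first Szegő term is due to Feichtinger and Nowak (2001) and the second to Oldfield (2014); see also Charles and Estienne (2020). For a fixed Lipschitz domain, Filonov and Pushnitski (2006) showed that $(n!\lambda_n)^{1/n}$ tends to the square of the logarithmic capacity. Their link between these eigenvalues and orthogonal polynomials is refined below. The Faber–Krahn theorem of Nicola and Tilli (2022) implies that discs are determined by their spectrum. The inverse problems of Abreu and Dörfler (2012) and Ramos (2026) prescribe an eigenfunction rather than the spectrum. To our knowledge, no pair of non-congruent isospectral domains was previously known for $T[\Omega]$.

**Related isospectrality results.** Isospectral pairs of plane domains were found by Gordon, Webb and Wolpert (1992) for the Laplacian. Strictly convex pairs were found recently by Hu, Shi and Tang (2026) for the Steklov problem and by Ammari and Colbrook (2026) for the Neumann–Poincaré operator. Those constructions rest on finite coverings or algebraic correspondences, which do not respect the Gaussian weight. The picture here is closer to the isospectral manifolds of Sturm–Liouville theory (Pöschel and Trubowitz, 1987). The use of the Grunsky matrix to study Bergman polynomials follows Beckermann and Stylianopoulos (2018).

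**Notation.** The unit circle is $\mathbb T$, with variable $w=e^{i\theta}$. We write $\hat f(q)$ for Fourier coefficients, $[u^l]f$ for the coefficient of $u^l$ in $f$, and $\langle i\rangle:=1+|i|$. The forward difference in $n$ is $\Delta y_n:=y_{n+1}-y_n$. For a matrix $A$ indexed by $k\ge1$, its compressions to $k\le n$ and $k\ge n$ are $A_{\le n}$ and $A_{\ge n}$. Constants implied by $\lesssim$ and $O$ are independent of all indices and of the small perturbation $\gamma$ introduced in §3.1.

## 2 Statement of results

### 2.1 Fock space preliminaries

The Fock space is the space of entire functions in $L^2(\mu)$. Let $\varphi(x)=\pi^{-1/4}e^{-x^2/2}$ and $z=(x-i\xi)/\sqrt2$. The Bargmann transform $u\mapsto f$ is unitary from $L^2(\mathbb R)$ onto the Fock space and satisfies $|\mathcal F_\varphi u(x,\xi)|^2dx\,d\xi=|f(z)|^2d\mu(z)$ (Folland, 1989, Chapter 1). It therefore identifies the two operators in the introduction.

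Translations and rotations of $\mathbb C$ act unitarily on the Fock space, and reflections act antiunitarily. Thus congruent domains are *isospectral*, meaning that they have the same sequence $(\lambda_n)$. We have $\operatorname{tr}T[\Omega]=|\Omega|/\pi$.

### 2.2 Isospectrality theorem

**Theorem 2.1.** *Let $f_*\colon\mathbb T\to\mathbb C$ be a $C^\infty$ embedding, let $k\ge2$ be an integer and let $\varepsilon>0$. Then there exist an infinite-dimensional real Banach space, with open unit ball $B$, and a real-analytic map*
$$B\to C^k(\mathbb T,\mathbb C),\qquad x\mapsto f_x,$$
*such that each $f_x$ is an embedding with $\|f_x-f_*\|_{C^k}<\varepsilon$, and the domains $\Omega^x$ bounded by these curves have the following properties.*

1. *For all $x,x'\in B$ and all $n\ge1$ we have $\lambda_n(\Omega^x)=\lambda_n(\Omega^{x'})$.*
2. *If $x\ne x'$ then $\Omega^x$ and $\Omega^{x'}$ are not congruent.*

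The proof is given in §3.

**Remark 2.2.** One cannot require the family to contain the original domain. Indeed, the spectrum determines $|\Omega|$ and $\lambda_1$, and discs are the only maximisers of $\lambda_1$ among sets of given area (Nicola and Tilli, 2022). The examples have any prescribed finite smoothness. We do not know whether there are examples with $C^\infty$ boundary.

### 2.3 Convex domains and counting statistics

**Corollary 2.3.** *For every $d\ge1$ there is an infinite-dimensional family of pairwise non-congruent convex domains in $\mathbb R^{2d}$ whose anti-Wick operators are unitarily equivalent. For $d=1$ their boundaries may be taken to be $C^k$ with positive curvature, and arbitrarily $C^k$-close to any given smooth curve of positive curvature.*

*Proof.* Positive curvature is an open condition in $C^2$, which gives the case $d=1$. For $d>1$ take $\Omega^x\times(0,1)^{2d-2}$, whose operator is the tensor product of $T[\Omega^x]$ with a fixed operator. The two-dimensional faces of this body are squares and copies of $\overline{\Omega^x}$, so the body determines $\Omega^x$ up to congruence. ∎

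**Corollary 2.4.** *For the domains in Theorem 2.1, the law of the number of points of the infinite Ginibre process in $\Omega^x$ is independent of $x$. So are the entanglement spectrum of $\Omega^x$ in the filled lowest Landau level and all of its Rényi entropies.*

*Proof.* The number of points is distributed as a sum of independent Bernoulli variables with parameters $\lambda_n$ (Hough, Krishnapur, Peres and Virág, 2006). The other quantities are by definition functions of $(\lambda_n)$. ∎

## 3 Proof

### 3.1 Overview

The proof has three steps, stated as the three lemmas of this subsection.

Let $\Omega$ be a bounded Jordan domain with $C^\infty$ boundary. After a translation, the conformal map from $|w|>1$ onto its exterior is
$$\psi(w)=cw+\sum_{m\ge1}b_mw^{-m},\qquad c>0 .$$
Set $z_0:=\psi(1)$. Fix an integer $s\ge6$ and set
$$\sigma:=s-\tfrac12,\qquad J:=2s-3=2\sigma-2,\qquad N:=4s+2.$$
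Let $\mathcal X$ be the space of series $\gamma=\sum_{m>N}\gamma_mw^{-m}$ with finite norm $\|\gamma\|:=\sup m^s|\gamma_m|$, regarded as a real Banach space. For small $\gamma$,
$$\psi_\gamma:=\psi+w\psi'\gamma$$
is the exterior map of a Jordan domain $\Omega_\gamma$. The difference $\psi_\gamma-\psi$ involves only powers $w^{-m}$ with $m\ge N$, and its coefficients are $O(m^{-s}\|\gamma\|)$. In particular, $\gamma\mapsto\psi_\gamma$ is a continuous injective affine map into $C^{s-2}(\mathbb T)$.

For a large integer $n_0$, let $\mathcal A$ be the Banach algebra of sequences $(y_n)_{n\ge n_0}$ of the form
$$y_n=\sum_{j=0}^{2J-1}y^{(j)}n^{-j/2}+r_n,\qquad|\Delta^ar_n|\lesssim n^{-J-a}\quad(a=0,1,2).\tag{3.1}$$
Define
$$(\Theta y)_n:=n^{2s}\Delta^2(r_n/n).$$
Summing twice shows that $y\mapsto(y^{(0)},\dots,y^{(2J-1)},\Theta y)$ is an isomorphism onto $\mathbb C^{2J}\times\ell^\infty$. Consequently, multiplication by $n^{-1/2}$ is compact on $\mathcal A$, and so is the inclusion into $\mathcal A$ of the sequences that are $O(n^{-2s})$. By Taylor's theorem, $\mathcal A$ is preserved by holomorphic functions of finitely many sequences that stay close to their limits.

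Let $d_n(\gamma)$ be the minimum of $\int_{\Omega_\gamma}|p|^2d\mu$ over polynomials $p$ with leading term $\sqrt n\,c^{-n}z^{n-1}$. Set
$$\rho_n:=\sqrt{n!}\,c^{-n},\qquad\Phi(\gamma):=\bigl(\log(\rho_n^2\lambda_n(\Omega_\gamma))\bigr)_{n\ge n_0},\qquad\Psi(\gamma):=(\log d_n(\gamma))_{n\ge n_0}.$$

**Lemma 3.1.** *If $n_0$ is large enough, $\Phi$ and $\Psi$ are real-analytic maps from a neighbourhood of $0$ in $\mathcal X$ into $\mathcal A$. The derivative of $\Phi-\Psi$ is compact at every point of this neighbourhood. The functions $\operatorname{tr}T[\Omega_\gamma]^p$, $p\ge1$, are real-analytic there too.*

Let $K(z,z')$ be the reproducing kernel of the holomorphic functions in $L^2(\Omega,\mu)$. It is smooth up to the boundary off the diagonal (see §4.3). Let
$$\gamma^0:=\sum_{m>N}m^{-s}w^{-m}.$$

**Lemma 3.2.** *The operator $\Psi'(0)$ is compact, and*
$$\Theta\Psi''(0)[\gamma^0,\,\cdot\,]=-2\operatorname{Re}W+\text{compact},\qquad(W\gamma)_n:=\sum_{m>N}\hat\kappa(m-n)\,m^s\gamma_m .$$
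*Here $\kappa$ has absolutely summable Fourier coefficients, $\kappa(1)\neq0$, and*
$$\kappa(w)=e(w)(w-1)^2\,\overline{K(\psi(w),z_0)}\qquad(w\ne1),\tag{3.2}$$
*where $e$ is smooth and has no zeros on $\mathbb T$.*

**Lemma 3.3.** *Every smooth Jordan curve is a $C^\infty$ limit of smooth curves that bound domains satisfying, after a rigid motion,*
$$\operatorname{Im}(b_1^3\bar b_2^{\,2})\ne0,\qquad K(z,z_0)\ne0\ \text{ for all }z\in\partial\Omega\setminus\{z_0\}.\tag{3.3}$$

*Proof of Theorem 2.1.* Take $s\ge k+2$. By Lemma 3.3 it suffices to find the family among the $\Omega_\gamma$, with $\gamma$ arbitrarily small, for a domain satisfying (3.3). Define
$$\Sigma(\gamma):=\bigl(\Phi(\gamma),\operatorname{tr}T[\Omega_\gamma],\dots,\operatorname{tr}T[\Omega_\gamma]^{n_0-1}\bigr),$$
with values in the real part of $\mathcal A\times\mathbb C^{n_0-1}$. If $\Sigma(\gamma)=\Sigma(\tilde\gamma)$, then the eigenvalues with $n\ge n_0$ agree. The first $n_0-1$ power sums of the remaining $n_0-1$ eigenvalues then agree too, so the domains are isospectral.

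By (3.2) and (3.3), $\kappa$ has no zeros. A discrete Wiener–Hopf operator with summable coefficients and zero-free symbol is Fredholm on $\ell^\infty$ (Krein, 1958). Hence $W\colon\mathcal X\to\ell^\infty$ is Fredholm. By Lemmas 3.1 and 3.2,
$$t^{-1}\Theta\Phi'(t\gamma^0)=-2\operatorname{Re}W+\text{compact}+O(t)\qquad(t\to0^+),$$
where the compact term may depend on $t$. Fix a small $t>0$. Then the pair $(\Sigma'(\gamma),\operatorname{Im}W)$ is a Fredholm operator at $\gamma=t\gamma^0$, and hence for all $\gamma$ in a ball around that point.

In this ball $\Sigma'(\gamma)$ has a right inverse modulo finite rank operators. Its range therefore has finite codimension and its kernel is complemented. The kernel is infinite-dimensional, because the range of the pair meets $\{0\}\times\ell^\infty(\mathbb R)$ in a subspace of finite codimension.

Choose $\gamma^1$ in the ball at which the codimension of the range is least, and let $\pi_1$ be a projection onto that range. By the implicit function theorem, the level set of $\pi_1\Sigma$ through $\gamma^1$ is locally the image of a ball in $\ker\Sigma'(\gamma^1)$ under a real-analytic injection. For $\gamma$ near $\gamma^1$, $\pi_1$ maps the range of $\Sigma'(\gamma)$ onto that of $\Sigma'(\gamma^1)$. It does so injectively, since otherwise the codimension at $\gamma$ would be smaller. Thus $\Sigma'$ vanishes on the tangent spaces of the level set, and $\Sigma$ is constant on it. This proves (1).

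For (2), note that all the $\psi_\gamma$ have the same $b_1,b_2$ and no constant term. A congruence between two of the domains must therefore fix the origin. A rotation through the angle $\alpha$ multiplies $b_m$ by $e^{i(m+1)\alpha}$, so it preserves $b_1^3\bar b_2^{\,2}$. A reflection conjugates this number, and is excluded by (3.3). Since $b_1b_2\neq0$, a rotation must satisfy $e^{2i\alpha}=e^{3i\alpha}=1$, so it is the identity. Then the two exterior maps coincide. ∎

### 3.2 Step 1: Analyticity of the spectrum

In this subsection we prove Lemma 3.1.

**Notation 3.4.** We complexify by treating the $\gamma_m$ and their conjugates as independent variables, with adjoints interpreted accordingly. All bounds are uniform on a small complex ball, and “real” $\gamma$ refers to the original space. A bounded map into $\mathcal A$ is holomorphic as soon as each term $y_n$ is, because the $y^{(j)}$ are then locally uniform limits of holomorphic functions. So we need only prove bounds.

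We use the Faber basis $e_1,e_2,\dots$ of $\Omega_\gamma$, described in §4.1. The polynomial $e_k$ has leading term $\sqrt k\,c^{-k}z^{k-1}$. In this basis the Gram matrix for $\pi^{-1}dA$ on $\Omega_\gamma$ is $I-H$, and multiplication by $z$ has matrix
$$Z(j,k)=\hat\psi_\gamma(j-k)\sqrt{k/j}.$$
Expanding $e^{-z\bar z}$, we find that the Gram matrix in $L^2(\Omega_\gamma,\mu)$ is
$$G=\sum_{p\ge0}\frac{(-1)^p}{p!}(Z^*)^p(I-H)Z^p.\tag{3.4}$$
At $\gamma=0$ we have $\|H\|<1$, so $G$ is bounded below by a positive constant. As $G$ depends holomorphically on $\gamma$ in operator norm, the $G_{\le n}$ have uniformly bounded inverses on the complex ball.

The next lemma contains the main estimate.

**Lemma 3.5.** *For fixed $i,i'\le0$, the sequence $(G_{\le n})^{-1}(n+i,n+i')$ lies in $\mathcal A$ and depends holomorphically on $\gamma$.*

*Proof.* For a matrix $A$ indexed by $k\ge1$, define its *recentred family* by $A_n(i,i'):=A(n+i,n+i')$ for $i,i'\in\mathbb Z$. Entries with a non-positive index are zero.

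*Part 1: Regular families.* Set $\eta_n(i):=n^{-1}+\langle n+i\rangle^{-1}$. Call a family $(A_n)$ of $\mathbb Z\times\mathbb Z$ matrices *regular* if
$$|\Delta^aA_n(i,i')|\lesssim\langle i-i'\rangle^{-\sigma}(\eta_n(i)+\eta_n(i'))^a\qquad(a=0,1,2).$$
We have $\eta_{n+1}\asymp\eta_n$ and $\eta_n(l)\le\langle l-i\rangle\eta_n(i)$. Apply the latter with whichever of $i,i'$ is nearer to $l$. Since $\sigma>3$, this gives, for $a\le2$,
$$\sum_l\langle i-l\rangle^{-\sigma}\langle l-i'\rangle^{-\sigma}(\eta_n(i)+\eta_n(l)+\eta_n(i'))^a\lesssim\langle i-i'\rangle^{-\sigma}(\eta_n(i)+\eta_n(i'))^a.\tag{3.5}$$
By the Leibniz rule, the regular families form a Banach algebra.

Jaffard's lemma states that if $|A(i,i')|\le C\langle i-i'\rangle^{-\sigma}$, $\sigma>1$, and $\|A^{-1}\|_{\ell^2\to\ell^2}\le C$, then $A^{-1}$ has the same decay, with a constant depending only on $C$ and $\sigma$ (Jaffard, 1990; Gröchenig and Klotz, 2014). Combine this with $\Delta(A_n^{-1})=-A_{n+1}^{-1}(\Delta A_n)A_n^{-1}$. It follows that a regular family with uniformly bounded inverses has regular inverse.

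The family $Z_n$ is regular. Indeed, $\sqrt{k/j}\le\langle j-k\rangle^{1/2}$, and each difference along a diagonal gains a factor $\min(j,k)^{-1}$. By Lemma 4.1, with $k=n+i$ and $k'=n+i'$,
$$|\Delta^aH_n(i,i')|\lesssim(\langle k\rangle\langle k'\rangle)^{-\sigma}\min(\langle k\rangle,\langle k'\rangle)^{2-a},\tag{3.6}$$
so $H_n$ is regular. So is the recentred identity $I_n$, and hence so is $G_n$.

*Part 2: Negligible families.* Call a regular family $(E_n)$ *negligible* if, for all regular $(A_n)$ and $(B_n)$ of norm at most one,
$$|\Delta^a(A_nE_nB_n)(0,0)|\lesssim n^{-J-a}\qquad(a=0,1,2).$$
These families form a Banach ideal. Note that $|\Delta^aA_n(0,i)|\lesssim\langle i\rangle^{-\sigma}\eta_n(i)^a$, and similarly for $B_n(i,0)$. We need two examples.

(a) A regular family that vanishes whenever $|i|,|i'|\le n/2$ is negligible. By (3.5), the quantity to be estimated is at most a constant times
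$$\sum_{|i|>n/2}\langle i\rangle^{-2\sigma}\eta_n(i)^a.$$
For $a=0,1$ this is $O(n^{1-2\sigma})=O(n^{-J-1})$. For $a=2$ it is $O(n^{-2\sigma})=O(n^{-J-2})$, because $\langle n+i\rangle^{-2}$ is summable.

(b) The family $H_n$ is negligible. Suppose that $a_1$ differences fall on $A_n$, $a_2$ on $B_n$ and the remaining $a-a_1-a_2$ on $H_n$. The power of the minimum in (3.6) is then at most $\langle k\rangle^{a_1+1-a/2}\langle k'\rangle^{a_2+1-a/2}$. Also $\langle k\rangle\eta_n(k-n)=1+\langle k\rangle/n$. The term is therefore bounded by a constant times
$$\Bigl(\sum_k\langle k-n\rangle^{-\sigma}\langle k\rangle^{1-\sigma-a/2}(1+\langle k\rangle/n)^2\Bigr)^2\lesssim n^{2-2\sigma-a}=n^{-J-a}.$$

*Part 3: A smooth model.* Choose a smooth positive function $\phi$ on $\mathbb R$ that equals $1+x$ for $|x|\le\frac12$ and is locally constant for $|x|\ge\frac34$. For $h\ge0$ and $i,i'\in\mathbb Z$ set
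$$Z^\flat(h)(i,i'):=\hat\psi_\gamma(i-i')\Bigl(\frac{\phi(hi')}{\phi(hi)}\Bigr)^{1/2},\qquad G^\flat(h):=\sum_{p\ge0}\frac{(-1)^p}{p!}(Z^\flat(h)^*)^pZ^\flat(h)^p.$$
Let $\Pi$ be the projection onto the indices $i\le0$, and set $A^\flat(h):=\Pi G^\flat(h)\Pi+I-\Pi$.

At $\gamma=0$, $G^\flat(0)$ is the Laurent operator with the positive symbol $\omega:=e^{-|\psi|^2}|_{\mathbb T}$. Also $\|Z^\flat(h)-Z^\flat(0)\|\lesssim h$. Hence $A^\flat(h)$ is uniformly invertible for small $h$ and $\gamma$, and Jaffard's lemma applies to it.

For $h>0$ these matrices depend smoothly on $h$ in operator norm, and
$$|\partial_h^aZ^\flat(h)(i,i')|\lesssim\langle i-i'\rangle^{-\sigma}(\langle i\rangle+\langle i'\rangle)^a.$$
Thus $\partial_h^aA^\flat(h)^{-1}$ is a sum of products of matrices with off-diagonal decay of order $\sigma$, carrying weights of total degree $a$. Bound the product of the weights by a constant times the sum of $\langle l\rangle^a$ over the indices $l$ occurring in the product. A product of $q$ factors contributes a constant of size at most $C^q$, which is absorbed by the $1/p!$. This gives
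$$|\partial_h^aA^\flat(h)^{-1}(i,i')|\lesssim\sum_l\langle i-l\rangle^{-\sigma}\langle l\rangle^a\langle l-i'\rangle^{-\sigma}.\tag{3.7}$$
The sum converges for $a\le J=2\sigma-2$. So each entry of $A^\flat(h)^{-1}$ has $J$ bounded derivatives as $h\to0$. By Taylor's theorem at $h=0$, each entry of $A^\flat(1/n)^{-1}$ has the form (3.1).

*Part 4: Comparison.* The family $Z^\flat(1/n)$ is regular, and it agrees with $Z_n$ for $|i|,|i'|\le n/2$. By Part 2, the families $Z_n-Z^\flat(1/n)$, $I-I_n$ and $H_n$ are negligible. By (3.4), so is $G_n-G^\flat(1/n)$. Set
$$A_n:=\Pi G_n\Pi+(I-\Pi)+(I-I_n),$$
which is $G_{\le n}$ recentred and extended by the identity. Then
$$A_n^{-1}=A^\flat(1/n)^{-1}+A^\flat(1/n)^{-1}\bigl(A^\flat(1/n)-A_n\bigr)A_n^{-1},$$
and the last term is negligible. Since fixed shifts are regular, each of its entries satisfies the remainder bounds in (3.1). ∎

We now pass from the Gram matrix to the eigenvalues.

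*Proof of Lemma 3.1.* Let $\rho:=\operatorname{diag}(\rho_k)$. By Lemma 4.2, the Fock norm of $\sum x_ke_k$ is $\|L\rho x\|$, where $L$ and $L^{-1}$ are bounded and holomorphic in $\gamma$. Thus $T[\Omega_\gamma]$ is unitarily equivalent to $(L^*)^{-1}\rho^{-1}G\rho^{-1}L^{-1}$, which proves the claim about traces. By the min–max principle, $\lambda_n\asymp\rho_n^{-2}$ for real $\gamma$.

Set $M:=L^*L$ and $\vartheta_n:=1/(M_{\ge n})^{-1}(n,n)$, and note that $d_n=1/(G_{\le n})^{-1}(n,n)$. Lemma 3.5 gives the claim about $\Psi$. At $\gamma=0$ the sequences $d_n$ and $\vartheta_n$ have positive limits, by Lemmas 3.5 and 4.2. Denote the limit of $d_n/\vartheta_n$ by $\nu_\infty$.

*Part 1: A scalar equation.* For large $n$, let $u$ and $v$ be the diagonal matrices with entries $\min(1,\rho_n/\rho_k)$ and $\min(1,\rho_k/\rho_n)$. Substitute $x=uy$ in the eigenvalue equation $Gx=\lambda\rho M\rho x$. This shows, for real $\gamma$, that $\nu/\rho_n^2$ is an eigenvalue if and only if
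$$P_n(\nu):=uGu-\nu\,vMv$$
has a kernel in $\ell^2$.

Up to errors of norm $O(n^{-1/2})$, $u$ and $v$ are the projections onto $k\le n$ and $k\ge n$. The compression of $P_n(\nu)$ to $k\ne n$ is therefore
$$G_{\le n-1}\oplus(-\nu M_{\ge n+1})+O(n^{-1/2}),$$
which is uniformly invertible on the disc $|\nu-\nu_\infty|\le\nu_\infty/2$. The Schur complement of this compression in $P_n(\nu)$ is the scalar
$$d_n-\nu\vartheta_n+O(n^{-1/2}).$$
For large $n$ and small $\gamma$, Rouché's theorem shows that it has exactly one zero $\nu_n(\gamma)$ in the disc. This zero is holomorphic in $\gamma$. For real $\gamma$ it is real, and $\nu_n/\rho_n^2$ is an eigenvalue. That eigenvalue is $\lambda_n$, because $\lambda_k\asymp\rho_k^{-2}$ and $\rho_{k+1}/\rho_k\to\infty$.

*Part 2: Reduction to a finite matrix.* Replace the entries of $u$ with $k>n+N$, and those of $v$ with $k<n-N$, by zero. Then replace $M$ by its value at $\gamma=0$. By Lemma 4.2(2) and the choice of $N$, these operations change $P_n(\nu)$ by $O(n^{-2s})$ in norm. By Rouché's theorem they change $\nu_n$ by $O(n^{-2s})$.

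The indices with $|k-n|>N$ can now be eliminated exactly. This leaves the matrix $uS_nu-\nu\,vR_nv$ on the block $|k-n|\le N$. Here $S_n^{-1}$ and $R_n^{-1}$ are the restrictions to this block of $(G_{\le n+N})^{-1}$ and $(M(0)_{\ge n-N})^{-1}$. The entries of $S_n$ lie in $\mathcal A$ and are holomorphic in $\gamma$, by Lemma 3.5. Those of $R_n$ lie in $\mathcal A$, by Lemma 4.2(3), and are independent of $\gamma$.

On the block, the entries of $u$ and $v$ are holomorphic functions of $\tau:=n^{-1/2}$. At $\tau=0$ they are the two projections. By the implicit function theorem, the zero is a fixed holomorphic function of $(\tau,S_n,R_n)$, and its value at $(0,S_n,R_n)$ is $d_n(\gamma)/\vartheta_n(0)$. Hence
$$\log\nu_n(\gamma)=\log d_n(\gamma)-\log\vartheta_n(0)+n^{-1/2}y_n(\gamma)+O(n^{-2s}),$$
where $y$ is holomorphic with values in $\mathcal A$. The last term is holomorphic and uniformly bounded as indicated. The last two terms factor through the compact operators noted after (3.1), which completes the proof. ∎

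### 3.3 Step 2: Second variation

In this subsection we prove Lemma 3.2. Let $p_n$, of degree $n-1$, be the orthonormal polynomials in $L^2(\Omega,\mu)$. We first record their boundary behaviour. Expansions of this kind are due to Hedenmalm and Wennman (2024) for analytic boundaries; see also Hübner (2026). The form that we need follows quickly from §3.2.

**Lemma 3.6.** *Write $w\psi'(w)p_n(\psi(w))=w^na_n(w)$. Then $a_n\sim\sum_{j\ge0}n^{1/2-j}\alpha_j$ in $C^\infty(\mathbb T)$, and $\alpha_0$ has no zeros.*

*Proof.* At $\gamma=0$ we may take $\sigma$ arbitrarily large in the proof of Lemma 3.5. Let $\delta_0$ be the unit vector at $i=0$. By (3.7), $x(h):=A^\flat(h)^{-1}\delta_0$ has a complete Taylor expansion at $h=0$ in the space of rapidly decreasing sequences.

Every term of $A_n-A^\flat(1/n)$ contains a factor of type (a) or (b), so this operator maps $x(1/n)$ to a vector of norm $O(n^{-\infty})$. Hence $A_n^{-1}\delta_0=x(1/n)+O(n^{-\infty})$ in $\ell^2$. Now
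$$p_n=d_n^{1/2}\sum_{-n<i\le0}A_n^{-1}(i,0)\,e_{n+i}.$$
By (4.1), $w\psi'\,e_k\circ\psi=\sqrt k\,w^k+O(k^{-\infty})$ in $C^\infty(\mathbb T)$. This gives the expansion, with $\alpha_0$ a non-zero multiple of $\sum_{i\le0}x(0)(i)w^i$.

Finally, write $\omega=|o|^2$, where $o$ is holomorphic and zero-free on $|w|>1$, including at infinity, and smooth and zero-free on $\mathbb T$. The Toeplitz equation defining $x(0)$ is solved by a multiple of $1/o$. ∎

*Proof of Lemma 3.2.* Call a sequence $y(\gamma)$, depending linearly on $\gamma$, *inessential* if $\Delta^2(y_n/n)$ is a finite sum of powers of $n$, whose coefficients are bounded functionals of $\gamma$, plus $O(n^{-2s-1}\|\gamma\|)$.

We use the following observation. Let $y\colon\mathcal X\to\mathcal A$ and $V\colon\mathcal X\to\ell^\infty$ be bounded linear maps. Suppose that $\Delta^2(y_n/n)-n^{-2s}(V\gamma)_n$ has the form just described. Then $(\Theta y-V\gamma)_n$ is a finite sum of powers plus $O(n^{-1}\|\gamma\|)$. As it is bounded, no positive power occurs. So $\Theta y-V$ is compact.

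*Part 1: The second-order expansion.* Let $Y(k,n):=\int_{\Omega_\gamma}p_n\bar p_k\,d\mu-\delta_{kn}$. Its linear part in $\gamma$ is
$$x_{kn}(\gamma)=\frac1{2\pi}\int_{\mathbb T}(\gamma+\bar\gamma)\,\omega\,a_n\bar a_k\,w^{n-k}\,d\theta.$$
The ratio $d_n(\gamma)/d_n(0)$ is the last Schur complement of $(I+Y)_{\le n}$. So for each $n$, up to terms of third order in $\gamma$,
$$\log\frac{d_n(\gamma)}{d_n(0)}=Y(n,n)-\tfrac12x_{nn}(\gamma)^2-\sum_{k<n}|x_{kn}(\gamma)|^2.$$

For smooth $F$, the first two derivatives of $\int_{\Omega_\gamma}F\,dA$ at $\gamma=0$ are boundary integrals. They pair $F$ and $\nabla F$ with linear or bilinear expressions in $\gamma,\bar\gamma$ and their first derivatives. Take $F=|p_n|^2e^{-|z|^2}$. By Lemma 3.6, $F$ and $\nabla F$ have complete expansions in powers of $n$ on the boundary; here $p_n'$ is obtained by tangential differentiation. Thus $\Psi'(0)$ is inessential, and so compact. Moreover, modulo inessential terms,
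$$\Psi''(0)[\gamma^0,\gamma]_n=-2\operatorname{Re}q_n,\qquad q_n:=\sum_{k<n}x_{kn}(\gamma)\,\overline{x_{kn}(\gamma^0)}.$$

*Part 2: Removing the asymptotic series.* For $F\in C^\infty(\mathbb T^2)$ and $l\ge1$ set
$$\Lambda_l[F]:=\frac1{(2\pi)^2}\iint(\gamma+\bar\gamma)(w)\,(\gamma^0+\bar\gamma^0)(w')\,F(w,w')\,(w\bar w')^l\,d\theta\,d\theta'.$$
Expanding $F$ in a Fourier series gives $|\Lambda_l[F]|\lesssim l^{-2s}\|\gamma\|$, with a constant controlled by a fixed $C^p$ norm of $F$.

Let $B_k(w,w'):=\overline{a_k(w)}a_k(w')$ for $k\ge1$, and $B_k:=0$ for $k\le0$. By Lemma 3.6,
$$\omega(w)\omega(w')\overline{B_n}\sim\sum_{j\ge0}n^{1-j}E_j,\qquad E_0(w,w')=(\omega\alpha_0)(w)\,\overline{(\omega\alpha_0)(w')}.$$
It follows that
$$\frac{q_n}n=\sum_{j\le2s+1}n^{-j}\zeta_n[E_j]+O(n^{-2s-1}\|\gamma\|),\qquad\zeta_n[F]:=\sum_{l\ge1}\Lambda_l[FB_{n-l}].$$

Set $C_k:=B_{k+2}-2B_{k+1}+B_k$, so that
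$$\Delta^2\zeta_n[F]=\sum_{l\ge1}\Lambda_l[FC_{n-l}].$$
The expansion of $B_k$ involves the powers $k^1,k^0,k^{-1},\dots$, so that of $C_k$ begins with $k^{-3}$. For $l\le n/2$ we therefore have
$$C_{n-l}=\sum_{j=3}^{2s}n^{-j}Q_j(l)+O(n^{-2s-1}l^{2s-2}),$$
where $Q_j$ is a polynomial of degree at most $j-3$ with coefficients in $C^\infty(\mathbb T^2)$. The remainders contribute $O(n^{-2s-1}\|\gamma\|)$. Extending the sums of the polynomial terms to all $l\ge1$ costs $O(n^{-2s-2}\|\gamma\|)$. Hence
$$\Delta^2\zeta_n[F]=\sum_{j=3}^{2s}\beta_j(\gamma)n^{-j}+\sum_{k<n/2}\Lambda_{n-k}[FC_k]+O(n^{-2s-1}\|\gamma\|),\tag{3.8}$$
with bounded functionals $\beta_j$.

The second sum in (3.8) is $O(n^{-2s}\|\gamma\|)$. Summing twice, we see that $\zeta_n[F]$ is a finite sum of powers plus a remainder whose $a$th difference is $O(n^{2-a-2s}\|\gamma\|)$ for $a\le2$. So the terms with $j\ge1$ make an inessential contribution to $q_n$. It remains to evaluate the second sum in (3.8) for $F=E_0$.

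*Part 3: The Wiener–Hopf operator.* Set $\xi_m:=m^s\gamma_m$ for $m>N$, and $\xi_m:=0$ otherwise. For smooth $f$, Fourier expansion gives
$$\frac1{2\pi}\int(\gamma^0+\bar\gamma^0)f\,\bar w^{\,l}d\theta=l^{-s}f(1)+O(l^{-s-1}),$$
$$\frac1{2\pi}\int(\gamma+\bar\gamma)f\,w^ld\theta=l^{-s}\sum_q\hat f(q)\,\xi_{l+q}+O(l^{-s-1}\|\gamma\|).$$
Apply these with $l=n-k$. For $k<n/2$ we have $l^{-2s}=n^{-2s}(1+O(\langle k\rangle/n))$, and $C_k=O(\langle k\rangle^{-3})$ in every $C^p$ norm. Therefore
$$n^{2s}\sum_{k<n/2}\Lambda_{n-k}[E_0C_k]=\sum_q\hat\kappa(q)\,\xi_{n+q}+O(n^{-1}\|\gamma\|),$$
where
$$\kappa(w):=E_0(w,1)\sum_kC_k(w,1)\,w^{-k}.$$
The Fourier coefficients of $\kappa$ are absolutely summable. By the opening observation, this proves the formula for $\Theta\Psi''(0)$.

*Part 4: The symbol.* At $w=1$ the sum telescopes, and
$$\sum_kC_k(1,1)=\lim_{k\to\infty}(B_{k+1}-B_k)(1,1)=|\alpha_0(1)|^2\ne0.$$
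In the sense of distributions on $\mathbb T$, summation by parts gives
$$\sum_kC_k(w,1)w^{-k}=(w-1)^2\,\overline{w\psi'(w)}\,\psi'(1)\sum_k\overline{p_k(\psi(w))}\,p_k(z_0).$$
By Cauchy's formula and Lemma 3.6, $p_k=O(k^{-\infty})$ locally uniformly in $\Omega$. Polynomials are dense in the Bergman space of a Jordan domain, so $\sum_kp_k(z)\overline{p_k(z_0)}=K(z,z_0)$ in $\Omega$. The series of boundary values converges as a distribution, and its sum is the boundary value of $K(\cdot,z_0)$. This proves (3.2). ∎

### 3.4 Step 3: Zeros of the Bergman kernel

In this subsection we prove Lemma 3.3. The vanishing of $K(\cdot,z_0)$ at a boundary point imposes two real conditions on one real variable, so we expect a perturbation to remove it. What must be shown is that perturbations can move $K$ in the required direction.

*Proof of Lemma 3.3.* *Part 1: Finitely many zeros.* By truncating the Laurent series and adjusting $b_1,b_2$, we may assume that $\partial\Omega$ is real-analytic and that $\operatorname{Im}(b_1^3\bar b_2^{\,2})\neq0$. This inequality survives small perturbations of the curve and rigid motions.

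The function $g:=K(\cdot,z_0)$ extends holomorphically across $\partial\Omega\setminus\{z_0\}$ (see §4.3). By Lemma 3.2, $|g(z)|\to\infty$ as $z\to z_0$ along $\partial\Omega$. So $g$ has only finitely many zeros $z_1,\dots,z_q$ on the boundary. In terms of arc length $x$ measured from $z_j$,
$$g=\beta_jx^{r_j}+O(|x|^{r_j+1}),\qquad\beta_j\ne0,\quad r_j\ge1.$$

*Part 2: Non-degeneracy.* Let $f_j:=K(\cdot,z_j)$. We claim that $\operatorname{Im}(\bar f_jg/\beta_j)$ does not vanish identically on any punctured neighbourhood of $z_0$ in $\partial\Omega$.

Suppose that it does. The function $f_j$ is holomorphic near $z_0$. It is not identically zero, as it blows up at $z_j$ by Lemma 3.2 applied at that point. The quotient $g/(\beta_jf_j)$ is real on the punctured arc. By Schwarz reflection, $g$ extends to a single-valued holomorphic function on a punctured disc centred at $z_0$.

By §4.3 there is a function $V$, smooth on $\overline\Omega\setminus\{z_0\}$, with $\partial V=ge^{-|z|^2}$ in $\Omega$ and $V=0$ on $\partial\Omega\setminus\{z_0\}$. For $z\in\Omega$ near $z_0$, let $z^*$ be its antiholomorphic reflection in $\partial\Omega$, and set
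$$V_\pm(z):=\int_{z^*}^zg(\zeta)\,e^{-\zeta\bar z}\,d\zeta.$$
The path lies in the punctured disc and crosses $\partial\Omega$ once, on one side of $z_0$ for $V_+$ and on the other for $V_-$. Then $\partial V_\pm=ge^{-|z|^2}$, and $V_\pm$ vanishes on the corresponding boundary arc.

Each function $V-V_\pm$ is thus antiholomorphic and vanishes on an arc, so it is zero. Hence $V_+=V_-$. This means that
$$\oint g(\zeta)e^{-\zeta\bar z}d\zeta=0$$
for an open set of $z$, the integral being around $z_0$. All the moments $\oint g(\zeta)\zeta^p\,d\zeta$, $p\geq0$, then vanish, so the singularity at $z_0$ is removable. This contradicts the blow-up of $g$ and proves the claim.

*Part 3: The perturbation.* Deform $\Omega$ by the flow of a smooth vector field that vanishes near $z_0,\dots,z_q$ and has outward normal component $v$. Let $K_t$ be the kernel at time $t$. By (4.3),
$$\dot K_j:=\partial_tK_t(z_j,z_0)\big|_{t=0}=-\frac1\pi\int_{\partial\Omega}\bar f_j\,g\,v\,e^{-|\zeta|^2}|d\zeta|.$$
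By Part 2, each of the linear functionals $v\mapsto\operatorname{Im}(\dot K_j/\beta_j)$ is non-zero. Choose $v$ on which none of them vanishes.

On the boundary near $z_j$ we have
$$K_t(z,z_0)/\beta_j=x^{r_j}+t\dot K_j/\beta_j+O(|x|^{r_j+1}+|tx|+t^2).$$
At a zero with $x$ small, this forces $|x|^{r_j}=O(|t|)$. The imaginary part is then $t\operatorname{Im}(\dot K_j/\beta_j)+o(t)$, which is non-zero for small $t\neq0$. So there is no zero near $z_j$.

Near $z_0$, (4.3) gives $K_t(\cdot,z_0)=g+O(t)$, and $|g|$ is large. On the rest of the boundary there are no zeros, by continuity. Finally, a rigid motion restores the normalisation of $\psi$ and the relation $z_0=\psi(1)$. ∎

## 4 Appendix: Faber basis and Bergman kernel

### 4.1 Grunsky coefficients

The identities below are classical; see Pommerenke (1975, Chapter 3). The Grunsky coefficients of $\psi_\gamma$ are defined by
$$-\log\frac{\psi_\gamma(w)-\psi_\gamma(w')}{c(w-w')}=\sum_{j,l\ge1}g_{jl}\,w^{-j}w'^{-l}.$$
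The Faber polynomials $F_k$ and the basis $e_k:=F_k'/\sqrt k$ satisfy
$$F_k(\psi_\gamma(w))=w^k+k\sum_{l\ge1}g_{kl}w^{-l},\qquad\frac1{\psi_\gamma(w)-z}=\sum_{k\ge1}\frac{e_k(z)}{\sqrt k}\,w^{-k}.\tag{4.1}$$
Multiplying the second identity by $\psi_\gamma(w)-z$ gives the matrix $Z$ of §3.2. Green's formula and the first identity give the unweighted Gram matrix $I-H$, where
$$H(k,k')=\sqrt{kk'}\,U(k,k'),\qquad U(k,k'):=\sum_{l\ge1}l\,\overline{g_{kl}}\,g_{k'l}.$$
For a quasicircle, and in particular for a smooth curve, the Grunsky inequality is strict, so that $\|H\|<1$ (Pommerenke, 1975, §9.4).

**Lemma 4.1.** *Let $\delta A(k,k'):=A(k+1,k'+1)-A(k,k')$. Then $|g_{jl}|\lesssim(j+l)^{-s}$ and*
$$|\delta^aH(k,k')|\lesssim(kk')^{-\sigma}\min(k,k')^{2-a}\qquad(a=0,1,2).$$

*Proof.* Consider power series $f=\sum_{j,l\ge0}f_{jl}x^jy^l$ with finite norm
$$\sup_{j,l}\langle j+l\rangle^s|f_{jl}|+\sup_{j,l}\langle j+l\rangle^s\langle\min(j,l)\rangle^3\bigl|((x-y)f)_{jl}\bigr|.$$
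These form a Banach algebra. To see this, split a product into products of homogeneous parts, and let $x-y$ act on the factor of larger degree. Then use
$$\langle\min(j,l)\rangle\le\langle\min(j-j',l-l')\rangle\langle j'+l'\rangle,\qquad\sum_{j',l'\ge0}\langle j'+l'\rangle^{3-s}<\infty.$$

Put $x=1/w$ and $y=1/w'$. The quotient inside the logarithm is
$$Q_\gamma=1-c^{-1}\sum_{j,l\ge1}\hat\psi_\gamma(1-j-l)\,x^jy^l.$$
The series $(x-y)Q_\gamma$ is supported where $\min(j,l)\le1$. So $Q_\gamma$ is a continuous affine function of $\gamma$ with values in the algebra. The function $Q_0$ is smooth and zero-free on the closed bidisc. Hence $1/Q_0$ and $\log Q_0$ have rapidly decreasing coefficients and lie in the algebra. The series for $\log(Q_\gamma/Q_0)$ converges there when $\gamma$ is small. With $g_{j0}:=0$, we conclude that
$$|g_{jl}|\lesssim(j+l)^{-s},\qquad|g_{j+1,l-1}-g_{jl}|\lesssim(j+l)^{-s}\min(j,l)^{-3}.$$

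Set $U_1(k,k'):=\sum_{l\geq1}\overline{g_{kl}}g_{k'l}$. The first bound gives $|U|\lesssim(kk')^{-s}\min(k,k')^2$ and $|U_1|\lesssim(kk')^{-s}\min(k,k')$. Next write
$$U(k+1,k'+1)=\sum_{l\ge1}(l-1)\,\overline{g_{k+1,l-1}}\,g_{k'+1,l-1},$$
and likewise for $U_1$. The second bound gives
$$\delta U=-U_1+O((kk')^{-s}),\qquad\delta U_1=O((kk')^{-s}).$$
So $|\delta^aU|\lesssim(kk')^{-s}\min(k,k')^{2-a}$. The Leibniz rule now gives the bound for $H$. ∎

### 4.2 The Fock norm

**Lemma 4.2.** *The Fock norm of $\sum x_ke_k$ is $\|L\rho x\|_{\ell^2}$, where $L$ is upper triangular. With $M:=L^*L$, the following hold.*

1. *The operators $L$ and $L^{-1}$ are bounded and holomorphic in $\gamma$.*
2. *We have $\|(M(\gamma)-M(0))_{\ge n}\|\lesssim n^{(1-N)/2}$.*
3. *For fixed $i,i'\ge0$, the entry $(M(0)_{\ge n})^{-1}(n+i,n+i')$ has a complete asymptotic expansion in powers of $n^{-1/2}$.*

*Proof.* Let $\chi(u):=\psi_\gamma(w)/(cw)$, where $w=1/(cu)$. Thus $\chi(u)=1+cb_1u^2+O(u^3)$. Expand (4.1) in powers of $z$. Conversely, insert (4.1) in Cauchy's formula for $z^{k-1}$. In the orthonormal basis $z^{j-1}/\sqrt{(j-1)!}$ this gives, for $0\le l<k$,
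$$L(k-l,k)=t_{kl}\,[u^l]\chi^{-(k-l)},\qquad L^{-1}(k-l,k)=\frac{k-l}k\,t_{kl}\,[u^l]\chi^k,$$
where $t_{kl}:=\bigl((k-1-l)!/(k-1)!\bigr)^{1/2}$.

For large $k$ set $\tau:=(k-1)^{-1/2}$. Then $t_{kl}\le(\sqrt e\,\tau)^l$, and both powers of $\chi$ are bounded on the circle $|u|=4\tau$. By Cauchy's estimate, both entries are $O(2^{-l})$. This proves (1). On the same circle, $\gamma$ changes $\chi$ by $O(\tau^{N+1})$, and so changes $L(k-l,k)$ by $O(2^{-l}\tau^{N-1})$. This proves (2).

For (3), take $\gamma=0$ and write
$$L(k-l,k)=\prod_{0\le a<l}(1-a\tau^2)^{-1/2}\;[u^l]\,\chi(\tau u)^{-(\tau^{-2}+1-l)}.$$
The right side is holomorphic in $\tau$ for $|\tau|\le\epsilon/\langle l\rangle$, with $\epsilon$ small and fixed. It is $O(4^{-l})$ there, by Cauchy's estimate on $|u|=4$. Together with the uniform bound above, this gives a Taylor expansion in $\tau$ to any order $p$, with remainder $O(2^{-l}\langle l\rangle^p\tau^p)$.

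Hence the recentred matrix $M_{\ge n}$, acting on rapidly decreasing sequences indexed by $i\ge0$, has an expansion $\sum_jn^{-j/2}M^{(j)}$. Each $M^{(j)}$ preserves rapid decrease. The leading term $M^{(0)}$ is the Toeplitz operator with the smooth positive symbol $|\exp(-cb_1u^2)|^2$, $|u|=1$. By Wiener–Hopf factorisation, its inverse also preserves rapid decrease. We can therefore solve $M_{\ge n}x=\delta_{i'}$ recursively as a formal series in $n^{-1/2}$. The inverses of $M_{\ge n}$ are uniformly bounded, so this series is asymptotic to the true solution. ∎

### 4.3 The weighted Bergman kernel

Let $\Gamma(z,z')$ be the Dirichlet Green function in $\Omega$ of the positive elliptic operator $-\bar\partial\,e^{|z|^2}\partial$. The orthogonal complement of the holomorphic functions in $L^2(\Omega,\mu)$ consists of the functions $e^{|z|^2}\partial u$ with $u\in H^1_0(\Omega)$. Solving for the projection onto it gives the weighted form of the Bergman–Schiffer formula,
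$$K(z,z')=-\pi e^{|z|^2+|z'|^2}\,\partial_z\bar\partial_{z'}\Gamma(z,z')\qquad(z\neq z').\tag{4.2}$$
By elliptic regularity, $K$ is smooth on $\overline\Omega\times\overline\Omega$ off the diagonal.

For $z_0\in\partial\Omega$, the function
$$V:=-\pi e^{|z_0|^2}\bar\partial_{z'}\Gamma(\cdot,z_0)$$
solves the homogeneous equation, vanishes on $\partial\Omega\setminus\{z_0\}$ and satisfies $\partial V=K(\cdot,z_0)e^{-|z|^2}$. If the boundary is analytic, then $V$ is analytic up to it away from $z_0$ (Morrey and Nirenberg, 1957). In that case $K(\cdot,z_0)$ continues holomorphically across $\partial\Omega\setminus\{z_0\}$.

Now let the domain move under the flow of a smooth vector field, with outward normal velocity $v$, and denote the domain at time $t$ by $\Omega(t)$. After pulling back to $\Omega$, the coefficients of the equation are smooth in $t$. So the Green function and the kernel are smooth in $t$, up to the boundary and off the diagonal. Hadamard's variational formula for $\Gamma$ (Garabedian, 1964, Chapter 15), inserted in (4.2), gives
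$$\partial_tK_t(z,z')=-\frac1\pi\int_{\partial\Omega(t)}K_t(z,\zeta)K_t(\zeta,z')\,v(\zeta)\,e^{-|\zeta|^2}|d\zeta|.\tag{4.3}$$
By continuity, this remains valid for distinct boundary points $z,z'$ near which the vector field vanishes.
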